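\documentclass[12pt,a4paper]{article}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Values of optimal stopping problems\\ as expected suprema}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A verification theorem of Christensen, Salminen and Ta solves an optimal
stopping problem once the reward has been written as an expected supremum.
We determine when such representations exist. For every Hunt process and
every non-negative reward with finite value, the value function is, apart
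from a term coming from infinity, within a factor $1+\eps$ of an expected
supremum. The factor can be removed for all bounded lower semicontinuous
rewards if and only if all bounded $\beta$-excessive functions are regular.
Under classical duality this condition is Hunt's hypothesis (H). If the
initial instant is left out of the supremum, duality alone suffices.
Examples show that the results are sharp.
\end{abstract}

\section{Introduction}
\label{intro}

Let $X=(X_t)_{t\geq0}$ be a Hunt process with state space $S$. We write
$\Pro_x$ and $\E_x$ for its law and expectation when $X_0=x$, and
$\mathcal M$ for its stopping times. Given a discount rate $\beta>0$ and a
reward function $G\geq0$, we study the value function
\begin{equation}\label{OSP}\tag{*}
V(x):=\sup_{\tau\in\mathcal M}
\E_x\Big(\e^{-\beta\tau}G(X_\tau);\,\tau<\infty\Big).
\end{equation}
Let $T$ be an exponential time with parameter $\beta$, independent of $X$.
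The \emph{expected suprema} of a function $f\geq0$ are
\[
Uf(x):=\E_x\Big(\sup_{0\leq t\leq T}f(X_t)\Big),\qquad
U^\circ f(x):=\E_x\Big(\sup_{0<t\leq T}f(X_t)\Big).
\]

The main theorem of Christensen, Salminen and Ta \cite{CST} concerns
$S\subset\R$ and a lower semicontinuous $G$. It assumes that there is an
upper semicontinuous function which is non-positive up to a point $x^*$,
positive and non-decreasing afterwards, and whose expected supremum
majorizes $G$ and equals $G$ on $[x^*,\infty)$. If $f$ is the positive part
of this function, the conclusion is that
\begin{equation}\label{formula}
V=Uf
\end{equation}
and that the entry time into $\{f>0\}$ is optimal. The theorem leaves open
for which processes and rewards a representing function exists.

Later work has identified such functions, or the corresponding stopping
rules, in special situations. Alvarez and Matom\"aki \cite{AM} treat linear
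diffusions, and show that a monotone $f$ need not exist even in a one-sided
problem. See Christensen and Irle \cite{CI} and Lin and Yao \cite{LY} for
threshold rules, and Mordecki and Oli\'u Eguren \cite{MO} for two-sided
problems for L\'evy processes.

The general existence results originate in the theory of the Gittins index,
see Whittle \cite{W} and El Karoui and Karatzas \cite{EK}. Bank and El Karoui
\cite{BE} represent processes that are upper semicontinuous in expectation
through running suprema; see Bank and Besslich \cite{BB} for an extension
and El Karoui and F\"ollmer \cite{EF} for a Markovian version. Bank and
F\"ollmer \cite{BF} show that such a representation yields optimal stopping
times as level passage times. Closest to our subject are F\"ollmer and
Knispel \cite{FK}, who represent potentials as expected suprema under
regularity conditions, and El Karoui and Meziou \cite[Theorem 2.7]{EM}, who
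do so for quasi-left-continuous supermartingales of class (D). All these
results impose some continuity on the object to be represented. The value
function of a lower semicontinuous reward need not have it.

Our main result requires nothing of $G$ beyond measurability and $V<\infty$.
Let $V_\lambda$ be the value function for the reward $G-\lambda$, and put
$V_\infty:=\lim_{\lambda\to\infty}V_\lambda$. This term vanishes for bounded
$G$, and it must vanish if \eqref{formula} holds. We define functions
$f_\delta$, $0<\delta\leq1/2$, for which
\[
V\leq V_\infty+Uf_\delta\leq(1+8\delta)V
\]
everywhere on $S$, and consequently
\[
V(x)=V_\infty(x)+\E_x\Big(\lim_{\delta\downarrow0}\,
\sup_{0\leq t\leq T}f_\delta(X_t)\Big)
\]
(Theorem \ref{thm:main}). We then decide when a single function suffices.
\begin{itemize}
\item With monotonicity and semicontinuity dropped, the hypothesis of
\cite{CST} holds if and only if $V_\infty=0$ and each reward $G-\lambda$,
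$\lambda\geq0$, admits an optimal stopping time (Theorem \ref{thm:ver}).
\item Formula \eqref{formula} holds for all bounded lower semicontinuous
rewards if and only if all bounded $\beta$-excessive functions are regular.
It then holds for all rewards with $V_\infty=0$, whether or not an optimal
stopping time exists (Theorem \ref{thm:closed}).
\item We also characterize the processes for which every bounded
$\beta$-excessive function has the form $U^\circ f$ (Theorem
\ref{thm:open}). They include all Hunt processes in classical duality. For
these, $V=U^\circ f$ for every lower semicontinuous reward with
$V_\infty=0$, whereas the corresponding statement for \eqref{formula} is
equivalent to Hunt's hypothesis (H) (Theorem \ref{thm:dual}).
\end{itemize}
The idea of differentiating $V_\lambda$ with respect to $\lambda$ is taken
from \cite{W,EK,BE,EM}. The main new ingredient is a two-sided estimate for
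the difference quotients which does not use optimal stopping times.

Section \ref{sec:rep} contains the representation and verification theorems.
Formula \eqref{formula} is studied in Section \ref{sec:closed}, and the
operator $U^\circ$ and duality in Section \ref{sec:open}. Section \ref{ex}
gives examples, among them a subordinator and a bounded lower semicontinuous
reward for which both exact formulas fail.

\section{Main results}\label{main}
\subsection{Representation and verification theorems}\label{sec:rep}

Throughout, $S$ is a locally compact separable metric space, $X$ has a Borel
transition function and infinite lifetime, and $(\F_t)$ is the usual
augmentation of its natural filtration. Subsets of $S$ and functions on $S$
are understood to be nearly Borel. The only standing assumptions on the
reward are $G\geq0$ and $V<\infty$ on $S$. We put $\sup\emptyset=0$ and
\[
P_\tau u(x):=\E_x\Big(\e^{-\beta\tau}u(X_\tau);\,\tau<\infty\Big).
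\]
Thus $u\geq0$ is $\beta$-excessive if $P_tu\uparrow u$ as $t\downarrow0$. For
$B\subset S$ let
\begin{align*}
D_B&:=\inf\{t\geq0:X_t\in B\},& p_B(x)&:=\E_x\big(\e^{-\beta D_B}\big),\\
H_B&:=\inf\{t>0:X_t\in B\},& p^\circ_B(x)&:=\E_x\big(\e^{-\beta H_B}\big).
\end{align*}
We use the following standard facts, see
\cite[Sections I.10, I.11, II.2, II.4]{BG}.
\begin{enumerate}[(F1)]
\item The function $p_B^\circ$ is $\beta$-excessive and
$p_B=1_B\vee p_B^\circ$. The fine closure of $B$ is $\{p_B=1\}$, and it
contains $X_{D_B}$ a.s.\ on $\{D_B<\infty\}$.
\item A finite, universally measurable, $\beta$-excessive function $u$ is
nearly Borel and finely continuous, and $\e^{-\beta t}u(X_t)$ is a
c\`adl\`ag supermartingale. We write
$u(X)_{t-}:=\lim_{s\uparrow t}u(X_s)$.
\item For every $B$ and every initial law $\mu$ there are compact sets
$K_n\subset B$ and open sets $O_n\supset B$ such that
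$D_{K_n}\downarrow D_B$ and $D_{O_n}\uparrow D_B$ $\Pro_\mu$-a.s.
\end{enumerate}
For a given starting point, put $\rho_n:=D_B$ if $X_{D_B}\in B$ and
$\rho_n:=D_{K_n}$ otherwise. These stopping times decrease a.s.\ to $D_B$, and
$X_{\rho_n}\in B$ on $\{\rho_n<\infty\}$. We call $(\rho_n)$ an \emph{entry
sequence} for $B$.

The first lemma is a variant of \cite[Lemma 2.2]{CST}, see also \cite{FK}.

\begin{lemma}\label{lem:U}
Let $f:S\to[0,\infty]$ and $\tau\in\mathcal M$.
\begin{enumerate}[(i)]
\item $Uf=\int_0^\infty p_{\{f>\lambda\}}\,d\lambda
=\int_0^\infty p_{\{f\geq\lambda\}}\,d\lambda$ and
$U^\circ f=\int_0^\infty p^\circ_{\{f>\lambda\}}\,d\lambda$. In particular,
both functions are nearly Borel.
\item $\e^{-\beta\tau}Uf(X_\tau)1_{\{\tau<\infty\}}
=\E_x\big(\sup_{\tau\leq t\leq T}f(X_t)\,|\,\F_\tau\big)$, and the same holds
for $U^\circ f$ with $\tau<t\leq T$. Hence $P_\tau Uf$ is non-increasing in
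$\tau$, and $U^\circ f=\lim_{t\downarrow0}P_tUf$ is $\beta$-excessive.
\item If $P_\tau Uf(x)=Uf(x)<\infty$, then $\tau\leq D_{\{f>0\}}$
$\Pro_x$-a.s. The same holds for $U^\circ f$ and $H_{\{f>0\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a null set, the supremum over $[0,T]$ exceeds $\lambda$ exactly when
$D_{\{f>\lambda\}}<T$, and similarly for $(0,T]$. This gives (i). Part (ii)
follows from the strong Markov property and the lack of memory of $T$. In
(iii), the suprema over $[0,T]$ and $[\tau,T]$ have the same finite mean and
so agree a.s. Thus $\Pro_x(D_{\{f>0\}}<T<\tau)=0$. The claim follows because
$T$ is independent of $X$ and has a positive density. The argument for
$U^\circ f$ is identical.
\end{proof}

For bounded rewards, an approximate representing function can be computed
from hitting probabilities alone. The recursion below works down from the
top level, like the algorithm of \cite{VWB} for Gittins indices of finite
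chains; see \cite{EgK} for a related construction of stopping sets. It also
gives a short proof of \eqref{supermed}, which goes back to Mertens
\cite{Me}.

\begin{lemma}\label{lem:rec}
Let $G$ be bounded, $c>1$ and $\lambda_k:=c^{-k}\sup G$. Starting from
$u_0:=0$ and $B_{-1}:=\emptyset$, define for $k\geq0$
\[
B_k:=B_{k-1}\cup\{G>\lambda_{k+1}+u_k\},\qquad
u_{k+1}:=u_k+(\lambda_k-\lambda_{k+1})\,p_{B_k}.
\]
Then $f:=\sup_k\lambda_k1_{B_k}$ satisfies $V\leq Uf\leq cV$. Moreover, for
every reward, bounded or not, $V$ is nearly Borel and
\begin{equation}\label{supermed}
P_\tau V\leq P_\sigma V\leq V\qquad\text{for stopping times }\sigma\leq\tau.
\end{equation}
If $G$ is finely lower semicontinuous, in particular if it is lower
semicontinuous, then $V$ is $\beta$-excessive.
\end{lemma}

\begin{proof}
Put $s_k:=\lambda_k+u_k$. By Lemma \ref{lem:U}(i), $s_k\to Uf$. On $B_k$ we
have $s_{k+1}=s_k$, and off $B_k$ we have
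$s_{k+1}\geq\lambda_{k+1}+u_k\geq G$. Since $s_0\geq G$, induction gives
$Uf\geq G$. Therefore $Uf\geq V$ by Lemma \ref{lem:U}(ii). On
$B_k\setminus B_{k-1}$,
\[
Uf=s_k\leq c(\lambda_{k+1}+u_k)<cG .
\]
Thus $Uf\leq cG$ on $\{f>0\}$. For an entry sequence $(\rho_n)$ for this set,
\[
cV(x)\geq P_{\rho_n}Uf(x)=\E_x\Big(\sup_{\rho_n\leq t\leq T}f(X_t)\Big)
\longrightarrow Uf(x).
\]
Letting $c\downarrow1$ shows that $V$ is a uniform limit of expected
suprema. Hence it is nearly Borel and satisfies \eqref{supermed}. For
unbounded $G$, take the increasing limit of the value functions of
$G\wedge n$. Finally, $\check V:=\lim_{t\downarrow0}P_tV\leq V$ is
$\beta$-excessive. If $G$ is finely lower semicontinuous, then
$\check V\geq G$ by Fatou's lemma, and so $\check V\geq V$ by (F2).
\end{proof}

For $\lambda\geq0$ we now introduce
\[
V_\lambda:=\sup_{\tau\in\mathcal M}P_\tau(G-\lambda),\qquad
w_\lambda:=V_\lambda-(G-\lambda)\geq0,\qquad
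V_\infty:=\lim_{\lambda\to\infty}V_\lambda .
\]
Since $\tau=\infty$ is allowed, $V_\lambda$ is also the value function of the
reward $(G-\lambda)^+$, and it satisfies \eqref{supermed}. The map
$\lambda\mapsto V_\lambda(x)$ is a supremum of affine functions with slopes
in $[-1,0]$, so it is convex, non-increasing and $1$-Lipschitz. Hence
$\lambda\mapsto w_\lambda(x)$ is continuous and non-decreasing, and it tends
to infinity. The next estimate is the basis of all that follows.

\begin{lemma}\label{lem:key}
Let $\lambda,\eps>0$ and $A:=\{w_\lambda\leq\eps\}$. Then
\begin{equation}\label{key}
p_A\geq\frac{V_\lambda-V_{\lambda+h}}{h}\quad(h>0),\qquad
p_A\leq\frac{V_{\lambda-h}-V_\lambda}{h-\eps}\quad(\eps<h\leq\lambda).
\end{equation}
Consequently, with
$\pi_\lambda:=\lim_{\eps\downarrow0}p_{\{w_\lambda\leq\eps\}}$,
\begin{equation}\label{layer}
V=V_\infty+\int_0^\infty\pi_\lambda\,d\lambda .
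\end{equation}
\end{lemma}

\begin{proof}
Fix $x$; all expectations below are evaluated at $x$. Choose $\tau_n$ with
$P_{\tau_n}(G-\lambda)\to V_\lambda$. Since
$P_{\tau_n}(G-\lambda)\leq P_{\tau_n}V_\lambda\leq V_\lambda$, we have
\begin{equation}\label{nearopt}
P_{\tau_n}V_\lambda\to V_\lambda,\qquad
r_n:=P_{\tau_n}1_{S\setminus A}\leq\eps^{-1}P_{\tau_n}w_\lambda\to0 .
\end{equation}
The first inequality in \eqref{key} follows from
\[
V_{\lambda+h}\geq P_{\tau_n}(G-\lambda)-hP_{\tau_n}1
\geq P_{\tau_n}(G-\lambda)-h(p_A+r_n).
\]
For the second, note that
$V_{\lambda-h}\geq G-\lambda+h\geq V_\lambda+h-\eps$ on $A$. Thus
$V_{\lambda-h}\geq V_\lambda+(h-\eps)1_A$ on $S$. Let $(\rho_k)$ be an entry
sequence for $A$ and put $\sigma:=\tau_n\wedge\rho_k$. If $\sigma<\infty$ and
$X_\sigma\notin A$, then $\sigma=\tau_n$. Hence
$P_\sigma1_A\geq P_\sigma1-r_n\geq P_{\rho_k}1-r_n$. Using \eqref{supermed}
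twice,
\[
V_{\lambda-h}\geq P_\sigma V_\lambda+(h-\eps)P_\sigma1_A
\geq P_{\tau_n}V_\lambda+(h-\eps)\big(P_{\rho_k}1-r_n\big).
\]
Letting $n,k\to\infty$ proves \eqref{key}. Letting $\eps\downarrow0$ and then
$h\downarrow0$ in \eqref{key}, we find
$\pi_\lambda(x)=-\partial_\lambda V_\lambda(x)$ wherever the derivative
exists. Integration gives \eqref{layer}.
\end{proof}

For $0\leq\delta\leq1/2$ put $e_\delta:=\delta^3(1\wedge G^2)$ and
\begin{equation}\label{index}
f_\delta(x):=0\vee\inf_{\tau:\,\Pro_x(\tau>0)=1}
\frac{G(x)+e_\delta(x)-P_\tau G(x)}{1-P_\tau1(x)},\qquad \hat f:=f_0 .
\end{equation}
The function $\hat f$ is the positive part of the usual index of Gittins
type, cf.\ \cite{BF,EF}. By the zero-one law, a stopping time is either
a.s.\ zero or a.s.\ positive under $\Pro_x$. Rearranging \eqref{index}
therefore gives
\begin{equation}\label{levels}
\{f_\delta\geq\lambda\}=\{w_\lambda\leq e_\delta\},\qquad\lambda>0 .
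\end{equation}
In particular, $f_\delta$ is finite and nearly Borel, and
$f_\delta\downarrow\hat f$ as $\delta\downarrow0$. We can now state the main
result.

\begin{thm}\label{thm:main}
(Representation). For every reward $G\geq0$ with finite value function and
every $0<\delta\leq1/2$,
\begin{equation}\label{approx}
V\leq V_\infty+Uf_\delta\leq(1+8\delta)V\qquad\text{on }S.
\end{equation}
In particular, for all $x\in S$,
\begin{equation}\label{limit}
V(x)=V_\infty(x)+\E_x\Big(\lim_{\delta\downarrow0}\,
\sup_{0\leq t\leq T}f_\delta(X_t)\Big).
\end{equation}
\end{thm}

\begin{proof}
Let $\lambda>0$. If $w_\lambda\leq\lambda/2$ at some point, then
$G\geq\lambda/2$ there. By \eqref{levels}, the set $\{f_\delta\geq\lambda\}$
therefore contains $\{w_\lambda\leq\eps\}$ for
$\eps=\min\{\lambda/2,\,\delta^3,\,\delta^3\lambda^2/4\}$. Hence
$p_{\{f_\delta\geq\lambda\}}\geq\pi_\lambda$, and \eqref{layer} gives the
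lower bound.

For the upper bound, note that $e_\delta\leq\delta^2\lambda$ if
$\lambda\geq\delta$ or if $G\leq\sqrt{\lambda/\delta}$. Also
$p_{\{G>a\}}\leq V/a$ for $a>0$, as is seen by stopping along an entry
sequence. Applying \eqref{key} with $\eps=\delta^2\lambda$ and
$h=\delta\lambda$, we obtain
\[
p_{\{f_\delta\geq\lambda\}}\leq
\frac{V_{(1-\delta)\lambda}-V_\lambda}{\delta(1-\delta)\lambda}
+V\sqrt{\delta/\lambda}\;1_{\{\lambda<\delta\}} .
\]
By Frullani's formula,
\[
\int_0^\infty\frac{V_{(1-\delta)\lambda}-V_\lambda}{\lambda}\,d\lambda
=(V-V_\infty)\log\frac1{1-\delta}\leq(V-V_\infty)\frac{\delta}{1-\delta}.
\]
Thus $Uf_\delta\leq(1-\delta)^{-2}(V-V_\infty)+2\delta V$. Since
$(1-\delta)^{-2}\leq1+6\delta$ on $[0,1/2]$, this proves \eqref{approx}.
Formula \eqref{limit} follows by dominated convergence.
\end{proof}

\begin{remark}\label{rem:infty}
The term $V_\infty$ cannot be avoided. If $G\leq Uf<\infty$ for some $f$,
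then $G-\lambda\leq U(f-\lambda)^+$, and so
$V_\lambda\leq U(f-\lambda)^+\to0$.

In \cite{CST} it is assumed that
$\E_x(\sup_t\e^{-\beta t}G(X_t))<\infty$, and the reward on $\{\tau=\infty\}$
is $L:=\limsup_{t\to\infty}\e^{-\beta t}G(X_t)$. Under this assumption,
$L=0$ a.s.\ implies $V_\infty=0$ by dominated convergence. Conversely, the
optional section theorem gives $a\,\Pro_x(L>a)\leq V_\lambda(x)$ for all
$a,\lambda>0$. So if $V_\infty=0$, then $L=0$ a.s., and the convention of
\cite{CST} agrees with ours.
\end{remark}

We say that $f:S\to[0,\infty)$ \emph{verifies} $G$ if
\begin{equation}\label{verify}
Uf\geq G\ \text{ on }S,\qquad
Uf=G\ \text{ on the fine closure of }\{f>0\}.
\end{equation}
Under the hypotheses of the one-sided theorem of \cite{CST}, the positive
part of the function appearing there verifies $G$.

\begin{thm}\label{thm:ver}
(Verification and its converse). The following are equivalent.
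\begin{enumerate}[(a)]
\item Some function verifies $G$.
\item $V_\infty=0$, and for all $\lambda\geq0$ and $x\in S$ the supremum
defining $V_\lambda(x)$ is attained.
\item The function $\hat f$ in \eqref{index} verifies $G$.
\end{enumerate}
If $f$ verifies $G$ and $\lambda\geq0$, then $V_\lambda=U(f-\lambda)^+$, and
$D_{\{f>\lambda\}}$ is the largest optimal stopping time for the reward
$G-\lambda$. Moreover, $f\leq\hat f$ and
$\sup_{0\leq t\leq T}f(X_t)=\sup_{0\leq t\leq T}\hat f(X_t)$ a.s.
\end{thm}

\begin{proof}
Let $f$ verify $G$, and put $g:=(f-\lambda)^+$ and $B:=\{f>\lambda\}$. Then
$Ug\geq Uf-\lambda\geq G-\lambda$. Both inequalities are equalities on the
fine closure of $B$, since from there $B$ is a.s.\ visited before $T$. By
Lemma \ref{lem:U}(ii) and (F1),
\[
V_\lambda\leq Ug=P_{D_B}Ug=P_{D_B}(G-\lambda)\leq V_\lambda .
\]
Together with Remark \ref{rem:infty}, this proves (b) and the formula for
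$V_\lambda$. Any $\tau$ which is optimal for $V_\lambda(x)$ satisfies, by
\eqref{supermed},
\begin{equation}\label{opt}
P_\tau V_\lambda(x)=V_\lambda(x),\qquad P_\tau w_\lambda(x)=0 .
\end{equation}
Thus $\tau\leq D_B$ by Lemma \ref{lem:U}(iii). Since $w_\lambda=0$ on $B$,
\eqref{levels} gives $f\leq\hat f$.

Now assume (b), and let $\tau$ be optimal for $V_\lambda(x)$ with
$\lambda>0$. By \eqref{opt} and \eqref{levels}, $\hat f(X_\tau)\geq\lambda$
a.s.\ on $\{\tau<\infty\}$. Hence, for $h>0$,
\begin{equation}\label{slope}
V_\lambda(x)-V_{\lambda+h}(x)\leq hP_\tau1(x)
\leq h\,p_{\{\hat f\geq\lambda\}}(x).
\end{equation}
Dividing by $h$, letting $h\downarrow0$ and integrating in $\lambda$ yields
$V\leq U\hat f$. The reverse inequality follows from $\hat f\leq f_\delta$
and \eqref{approx}. Let $x$ be in the fine closure of $\{\hat f>0\}$ and let
$\tau$ be optimal for $V(x)$. By \eqref{opt} and Lemma \ref{lem:U}(iii),
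$\tau=0$ a.s., so $V(x)=G(x)$. This proves (c), which clearly implies (a).
The last assertion follows from $f\leq\hat f$ and $Uf=U\hat f<\infty$.
\end{proof}

\begin{remark}
The implication (a)$\Rightarrow$(b) is the level passage argument of
\cite{BF,EM,CST}. The converse shows that no condition on the shape or the
smoothness of $G$ is needed. The only obstacles are a non-zero $V_\infty$ and
the absence of optimal stopping times.
\end{remark}

\subsection{Existence of a representing function}\label{sec:closed}

Formula \eqref{formula} may hold even if no optimal stopping time exists. We
now determine the processes for which it always holds. Recall that a bounded
$\beta$-excessive function $u$ is \emph{regular} if
$P_{\tau_n}u\to P_\tau u$ pointwise whenever $\tau_n\uparrow\tau$ are stopping
times.

\begin{thm}\label{thm:closed}
The following are equivalent.
\begin{enumerate}[(a)]
\item For every reward with finite value function there is $f\geq0$ such that
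$V=V_\infty+Uf$.
\item For every bounded lower semicontinuous reward there is $f\geq0$ such
that $V=Uf$.
\item Every bounded $\beta$-excessive function is regular.
\item Every finely upper semicontinuous reward with $V_\infty=0$ is verified
by its index $\hat f$.
\end{enumerate}
\end{thm}

The sufficiency of (c) is close in spirit to \cite{BE,FK,EM}, although (a)
also covers value functions that are not right continuous along the paths.
The main point is (b)$\Rightarrow$(c), since $\beta$-excessive functions need
not be lower semicontinuous and so cannot themselves serve as rewards. We
prepare it with two lemmas.

\begin{lemma}\label{lem:left}
Let $u=U^\circ f$ be finite. Let $\sigma_n\uparrow\eta$ be stopping times with
$\sigma_n<\eta$ $\Pro_x$-a.s.\ on $\{\eta<\infty\}$. Let $\Lambda$ be the
event that $\eta<\infty$ and $f(X_t)=0$ for all $t<\eta$ close enough to
$\eta$. Then $u(X)_{\eta-}=Uf(X_\eta)$ $\Pro_x$-a.s.\ on $\Lambda$.
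\end{lemma}

\begin{proof}
The integrable variables $Y_n:=\sup_{\sigma_n<t\leq T}f(X_t)$ decrease to a
limit $Y_\infty$, which equals $Y:=\sup_{\eta\leq t\leq T}f(X_t)$ on
$\Lambda$. Let $\mathcal H:=\bigvee_n\F_{\sigma_n}$, completed under
$\Pro_x$. Then $\Lambda\in\mathcal H$. Also $\eta$ and, by quasi-left
continuity, $X_\eta$ are $\mathcal H$-measurable. Lemma \ref{lem:U}(ii) and
martingale convergence give, on $\Lambda$,
\begin{align*}
\e^{-\beta\eta}u(X)_{\eta-}&=\lim_n\E_x(Y_n|\F_{\sigma_n})
=\E_x(Y_\infty|\mathcal H)\\
&=\E_x(Y|\mathcal H)=\e^{-\beta\eta}Uf(X_\eta).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:lsc}
Let $(A_n)$ be a decreasing sequence of finely closed sets with empty
intersection, and put $\eta:=\lim_nD_{A_n}$ and $v:=\lim_np_{A_n}$. Then
$v<1$. Given $x\in S$, a finite measure $\nu$ on $S$ and $\eps>0$, there is a
lower semicontinuous reward $G:S\to[0,1]$ whose value function has the
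following properties:
\begin{enumerate}[(i)]
\item $\int V\,d\nu\leq\int v\,d\nu+\eps$;
\item if $V=U^\circ f$, then
$\Pro_x\big(\eta<\infty,\ Uf(X_\eta)\neq1\big)\leq\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{\eta<\infty\}$ we have a.s.\ $D_{A_n}<\eta$ for all $n$, since
otherwise $X_\eta\in\bigcap_nA_n$ by (F1). In particular $\eta>0$ a.s., and
$v=\E_\cdot(\e^{-\beta\eta})<1$. With $\theta_t$ the shift operator,
$t+\eta\circ\theta_t\geq\eta$, with equality for $t<\eta$. Hence $v$ is
$\beta$-excessive, and
\[
\e^{-\beta D_{A_n}}v(X_{D_{A_n}})=\E_x\big(\e^{-\beta\eta}\,|\,\F_{D_{A_n}}\big)
\quad\text{on }\{D_{A_n}<\infty\}.
\]
By martingale convergence, $v(X)_{\eta-}=1$ a.s.\ on $\{\eta<\infty\}$.

By (F3) there are decreasing open sets $O_n\supset A_n$ with
$\int(p_{O_n}-p_{A_n})\,d(\nu+\delta_x)\to0$. Then $D_{O_n}\uparrow\eta$
$\Pro_x$-a.s.\ and $\int p_{O_n}d\nu\to\int v\,d\nu$. After passing to a
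subsequence we may assume that $\int p_{O_1}d\nu\leq\int v\,d\nu+\eps$ and
that
\[
\Gamma:=\big\{\eta<\infty,\ v(X_t)\geq1-2^{-n-1}
\text{ for all }n\geq1\text{ and }t\in[D_{O_n},\eta)\big\}
\]
satisfies $\Pro_x(\Gamma)\geq\Pro_x(\eta<\infty)-\eps$. Define
\[
G:=\sum_{n\geq1}2^{-n}1_{O_n}.
\]
Since $(1-2^{-n})1_{A_n}\leq G\leq1_{O_1}$, we have $v\leq V\leq p_{O_1}$.
This gives (i), and also $V(X)_{\eta-}=1$ on $\{\eta<\infty\}$.

Suppose that $V=U^\circ f$. Let $C:=\{V-G\leq1/k\}$ with $k\geq1$. For any
starting point, choose $\tau_n$ with $P_{\tau_n}G\to V$. As in
\eqref{nearopt}, $P_{\tau_n}1_{S\setminus C}\to0$. Moreover,
\[
P_{\tau_n}G\leq P_{\tau_n\vee D_C}V+P_{\tau_n}1_{S\setminus C}
\leq P_{D_C}V+P_{\tau_n}1_{S\setminus C}.
\]
Thus $P_{D_C}V=V$, a classical identity, cf.\ \cite{Ma}. By Lemma
\ref{lem:U}(iii), $f(X_t)=0$ for $0<t<D_C$. We apply this for all $k$ and, by
the Markov property, at all rational times. It follows that a.s.\ $f(X_t)=0$
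on every open time interval on which $(V-G)(X_t)$ is bounded away from zero.

On $\Gamma$, for $D_{O_n}\leq t<D_{O_{n+1}}$ we have $G(X_t)\leq1-2^{-n}$, and
hence $(V-G)(X_t)\geq2^{-n-1}$. So on $\Gamma$ the process $f(X_t)$ vanishes
on the non-empty interval $(D_{O_1},\eta)$. Lemma \ref{lem:left} with
$\sigma_n=D_{A_n}$ gives $Uf(X_\eta)=V(X)_{\eta-}=1$ on $\Gamma$, which proves
(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Clearly (a) implies (b). Also (d) implies (b): the value function of a
bounded lower semicontinuous reward is $\beta$-excessive, hence finely
continuous, and (d) can be applied with $V$ as the reward.

(b)$\Rightarrow$(c). We first show that $v=0$ in the situation of Lemma
\ref{lem:lsc}. Fix $x$, put
$\nu(dy):=\Pro_x(X_\eta\in dy,\,\eta<\infty)$, and take $G$ from the lemma. By
(b), $V=Uf$ for some $f$. Since $V$ is $\beta$-excessive, also
$V=\lim_{t\downarrow0}P_tUf=U^\circ f$. Properties (ii) and (i) give
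\[
\nu(S)-\eps\leq\int V\,d\nu\leq\int v\,d\nu+\eps .
\]
As $\eps$ is arbitrary and $v<1$, we get $\nu=0$, that is, $v(x)=0$.

The rest is a classical argument, cf.\ \cite[Section IV.3]{BG}. Let $u$ be
bounded and $\beta$-excessive. The functions
$u_n:=\int_0^\infty n\e^{-nt}P_tu\,dt$ are $\beta$-excessive and increase to
$u$. By the resolvent equation,
\[
P_\tau u_n(x)=\E_x\int_\tau^\infty\e^{-\beta t}\,n(u-u_n)(X_t)\,dt ,
\]
so $u_n$ is regular. For $\eps>0$, the sets $A_n:=\{u-u_n\geq\eps\}$ are
finely closed and decrease to $\emptyset$. Thus $p_{A_n}\to0$. Since
$0\leq P_\tau u-P_\tau u_n\leq\eps+p_{A_n}\sup u$, we see that
$P_\tau u_n(x)\to P_\tau u(x)$ uniformly in $\tau$. Hence $u$ is regular.

(c)$\Rightarrow$(a),(d). We claim that for every decreasing sequence of
finely closed sets $A_n$ with intersection $A$,
\begin{equation}\label{cap}
\lim_np_{A_n}=p_A .
\end{equation}
Put $D_n:=D_{A_n}$ and $\eta:=\lim_nD_n$. It suffices to show, for fixed $m$,
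that $X_\eta\in A_m$ a.s.\ on $\{\eta<\infty\}$. This follows from (F1) on the
event that $D_n=\eta$ for large $n$. The times
$\eta_n:=\inf\{t>D_n:X_t\in A_m\}$ increase and are bounded by
$\eta':=\inf\{t>\eta:X_t\in A_m\}$. The regularity of $p^\circ_{A_m}$ gives
$\E_x(\e^{-\beta\eta_n})\to\E_x(\e^{-\beta\eta'})$, so $\eta_n\uparrow\eta'$
a.s. On the event that $D_n<\eta<\infty$ for all $n$ we have
$\eta_n\leq\eta$, and hence $\eta'=\eta$. By the strong Markov property and
the zero-one law, $X_\eta$ then lies in the fine closure of $A_m$, which is
$A_m$. This proves \eqref{cap}.

To prove (a) we replace $G$ by $V$. This changes none of the $V_\lambda$,
because $G\leq V\leq V_\lambda+\lambda$ and $V_\lambda$ satisfies
\eqref{supermed}. After this replacement, the rewards in both (a) and (d)
satisfy
\begin{equation}\label{rusc}
\limsup_nP_{\rho_n}G(x)\leq G(x)\qquad\text{whenever }\rho_n\downarrow0\
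\Pro_x\text{-a.s.}
\end{equation}
In (a) this is \eqref{supermed}. In (d) it follows from
$P_{\rho_n}G\leq P_{\rho_n}(G\wedge a)+V_a$ by Fatou's lemma and
$a\to\infty$.

Next we show that $A:=\{w_\lambda\leq\eps\}$ is finely closed for all
$\lambda,\eps\geq0$. Otherwise there are $x\notin A$ and an entry sequence for
$A$ with $\rho_n\downarrow0$ $\Pro_x$-a.s. Since $w_\lambda(x)>0$, the
supremum defining $V_\lambda(x)$ may be restricted to a.s.\ positive $\tau$.
For such $\tau$,
\[
P_{\rho_n}V_\lambda(x)\geq P_{\rho_n\vee\tau}V_\lambda(x)
\geq\E_x\Big(\e^{-\beta\tau}(G(X_\tau)-\lambda)^+;\,\rho_n\leq\tau<\infty\Big),
\]
and the right-hand side tends to $P_\tau(G-\lambda)^+(x)$. Together with
\eqref{rusc} this gives
\[
V_\lambda(x)\leq\liminf_nP_{\rho_n}V_\lambda(x)
\leq\limsup_nP_{\rho_n}(G-\lambda+\eps)(x)\leq G(x)-\lambda+\eps ,
\]
which contradicts $x\notin A$.

Now \eqref{cap} and \eqref{levels} give
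$\pi_\lambda=p_{\{w_\lambda=0\}}=p_{\{\hat f\geq\lambda\}}$ for $\lambda>0$.
So \eqref{layer} reads $V=V_\infty+U\hat f$, and (a) follows. Since
$\{\hat f>0\}$ is contained in the finely closed set $\{w_0=0\}=\{V=G\}$, we
also obtain (d).
\end{proof}

\subsection{Connection to duality and Hunt's hypothesis}\label{sec:open}

If regularity fails, one may still hope for $V=U^\circ f$, because
$U^\circ f$ need not majorize $f$. Such a function is $\beta$-excessive, so we
now consider $\beta$-excessive value functions. By Lemma \ref{lem:rec}, this
includes all lower semicontinuous rewards. For a finite $\beta$-excessive
function $u$ put
\[
\Delta^u_t:=\big(u(X)_{t-}-u(X_t)\big)1_{\{X_{t-}=X_t\}},\qquad t>0 .
\]
The deciding property is whether these jumps can be read off from the current
state.

Besides the optional section theorem we use two results of general theory.
First, a predictable set with a.s.\ countable sections is, up to a null set,
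a countable union of graphs of predictable times
\cite[Chapter IV and its appendix]{DM}. Second, by Meyer's theorem \cite{CW},
a stopping time $\eta>0$ of a Hunt process is predictable if
$X_{\eta-}=X_\eta$ a.s.\ on $\{\eta<\infty\}$.

\begin{thm}\label{thm:open}
The following are equivalent.
\begin{enumerate}[(a)]
\item For every reward with finite $\beta$-excessive value function there is
$f:S\to[0,\infty]$ such that $V=V_\infty+U^\circ f$.
\item Every bounded $\beta$-excessive function has the form $U^\circ f$.
\item For every bounded $\beta$-excessive $u$ there is $j_u:S\to\R$ such
that, a.s.\ under every $\Pro_x$, $\Delta^u_t=j_u(X_t)$ for all $t>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b).

(b)$\Rightarrow$(c). For rational $q>0$, the set $Z:=\{t>0:\Delta^u_t>q\}$ has
a.s.\ no accumulation point in $[0,\infty)$. Put $\eta:=\inf Z>0$. Then
$v:=\E_\cdot(\e^{-\beta\eta})$ is $\beta$-excessive and $v<1$. By (b),
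$v=U^\circ f$ for some $f$. Fix $x$. By Meyer's theorem there are stopping
times $\sigma_n\uparrow\eta$ with $\sigma_n<\eta$ $\Pro_x$-a.s., and
\[
\e^{-\beta\sigma_n}v(X_{\sigma_n})=\E_x\big(\e^{-\beta\eta}\,|\,\F_{\sigma_n}\big).
\]
Hence $v(X)_{\eta-}=1$ on $\{\eta<\infty\}$ and $P_{\sigma_n}v(x)=v(x)$. By
Lemma \ref{lem:U}(iii), $f(X_t)=0$ for $0<t<\eta$. Lemma \ref{lem:left} now
gives $Uf(X_\eta)=1>U^\circ f(X_\eta)$ on $\{\eta<\infty\}$, which forces
$f(X_\eta)>0$.

So, with $C_q:=\{f>0\}$, the process avoids $C_q$ during $(0,\eta)$ and is in
$C_q$ at time $\eta$ if $\eta<\infty$. Applying the Markov property at all
rational times, we obtain $Z=\{t>0:X_t\in C_q\}$ a.s. Therefore
$(\Delta_t^u)^+=\sup_qq1_{C_q}(X_t)$. The same argument applies to
$-\Delta^u$, and (c) follows.

(c)$\Rightarrow$(a). Property (c) extends to finite $\beta$-excessive $u$: let
$j_u$ be $\lim_kj_{u\wedge k}$ where this limit exists in $\R$, and zero
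elsewhere. As in the previous proof we may assume that $G=V$. Then $G$ is
finely continuous, so every $V_\lambda$ is $\beta$-excessive. Fix $\lambda>0$
and put
\[
w:=w_\lambda=V_\lambda-V+\lambda,\qquad j:=j_{V_\lambda}-j_V,\qquad
B_\lambda:=\{w=0\}\cup\{w+j=0\}.
\]
Since $j(X_t)=0$ at the jump times of $X$, we have a.s.\ for all $t>0$
\begin{equation}\label{Blambda}
X_t\in B_\lambda\iff w(X_t)=0\ \text{ or }\
\big(X_{t-}=X_t\text{ and }w(X)_{t-}=0\big).
\end{equation}
For rational $s>0$ let $\sigma_n:=\inf\{t\geq s:w(X_t)\leq1/n\}$ and
$\eta_s:=\lim_n\sigma_n$, so that
$P_s\pi_\lambda=\E_\cdot(\e^{-\beta\eta_s})$. Suppose that $\eta_s<\infty$. By
right continuity, $w(X_{\sigma_n})\leq1/n$. If $\sigma_n=\eta_s$ for large
$n$, then $w(X_{\eta_s})=0$. Otherwise $w(X)_{\eta_s-}=0$, and $X$ is a.s.\
continuous at $\eta_s$ by quasi-left continuity. In both cases
$X_{\eta_s}\in B_\lambda$, so $H_{B_\lambda}\leq\eta_s$. Conversely, if $t>s$
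and $X_t\in B_\lambda$, then $\eta_s\leq t$ by \eqref{Blambda}. Hence
\[
\eta_s\downarrow H_{B_\lambda}\ \text{ a.s.},\qquad
P_s\pi_\lambda\uparrow p^\circ_{B_\lambda}\qquad\text{as }s\downarrow0 .
\]
Since $\eta_s$ is non-decreasing in $\lambda$, we have
$H_{B_\lambda}\leq H_{B_{\lambda'}}$ a.s.\ for $\lambda<\lambda'$. Define
$f:=\sup_qq1_{B_q}$, the supremum being over positive rationals. Then
$\{f>\lambda\}=\bigcup_{q>\lambda}B_q$. Thus
$p^\circ_{\{f>\lambda\}}(x)$ is the right limit of the monotone function
$\lambda\mapsto p^\circ_{B_\lambda}(x)$. With $W:=V-V_\infty$, \eqref{layer}
and monotone convergence give
\[
\lim_{s\downarrow0}P_sW=\int_0^\infty p^\circ_{B_\lambda}\,d\lambda=U^\circ f .
\]
Finally, $P_s\pi_\lambda\leq\pi_\lambda$ and $P_sV_\infty\leq V_\infty$, so
$W\geq P_sW\geq P_sV-V_\infty\to W$. Hence $W=U^\circ f$.
\end{proof}

We say that $X$ is \emph{in classical duality} if there are a $\sigma$-finite
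measure $m$ and a second Hunt process $\widetilde X$ on $S$, with Borel
transition function and possibly finite lifetime $\zeta$, such that:
\begin{itemize}
\item[(I)] for all $t>0$ and all Borel functions $g,h\geq0$,
\[
\int g(x)\,\E_x\big(h(X_t)\big)\,m(dx)
=\int h(x)\,\widetilde\E_x\big(g(\widetilde X_t);\,t<\zeta\big)\,m(dx);
\]
\item[(II)] if $m(N)=0$, then $\int_0^\infty\Pro_x(X_t\in N)\,dt=0$ for all
$x$.
\end{itemize}
Assumptions of this type underlie the representing measure approach discussed
in \cite[Section 2.3]{CST}. A set $B$ is \emph{thin} if $p_B^\circ<1$
everywhere and \emph{polar} if $p^\circ_B=0$. Hunt's hypothesis (H) states
that every thin set is polar.

\begin{thm}\label{thm:dual}
Let $X$ be in classical duality.
\begin{enumerate}[(i)]
\item For every reward with finite $\beta$-excessive value function there is
$f$ such that $V=V_\infty+U^\circ f$. In particular, $V=U^\circ f$ for every
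lower semicontinuous reward with $V_\infty=0$.
\item The statements of Theorem \ref{thm:closed} hold if and only if $X$
satisfies (H).
\end{enumerate}
\end{thm}

\begin{proof}
We check condition (c) of Theorem \ref{thm:open}, and show that condition (c)
of Theorem \ref{thm:closed} is equivalent to (H). Both facts belong to the
classical theory of dual processes, cf.\ Weil \cite{We} and
\cite[Chapter VI]{BG}. We prove them under the present assumptions.

By (I), for each $a>0$ the law of $(X_{(a-t)-})_{0\leq t<a}$ under $\Pro_m$ is
that of $(\widetilde X_t)_{0\leq t<a}$ under $\widetilde\Pro_m$ restricted to
$\{a<\zeta\}$. We call this reversal. When applying results of general
theory, we replace $m$ by an equivalent probability.

Let $N$ be a Borel set which $X$ visits at only countably many times,
$\Pro_m$-a.e. By reversal, the predictable set
$\{t>0:\widetilde X_{t-}\in N\}$ has countable sections
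$\widetilde\Pro_m$-a.e. It is therefore exhausted by predictable times, at
which $\widetilde X$ is continuous. Reversing again, we obtain $\Pro_m$-a.e.
\begin{equation}\label{nojump}
X_{t-}=X_t\quad\text{for all }t>0\text{ with }X_t\in N .
\end{equation}

Let $u$ be bounded and $\beta$-excessive. By (II), its approximations $u_n$
from the proof of Theorem \ref{thm:closed} are Borel, and so is $u$. Let $u$
vanish at the cemetery point and put
\[
Y_t:=\limsup_n\,n\int_t^{t+1/n}u(\widetilde X_s)\,ds,\qquad
\bar u(x):=\widetilde\E_x(Y_0).
\]
By reversal and (F2), the path $s\mapsto u(\widetilde X_{s-})$ has right
limits everywhere, $\widetilde\Pro_m$-a.e. The process $Y$ consists of these
right limits, so it is right continuous and optional. The zero-one law and
the strong Markov property give $Y_\tau=\bar u(\widetilde X_\tau)$ a.e.\ on
$\{\tau<\infty\}$ for every stopping time $\tau$. By the section theorem, $Y$
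and $\bar u(\widetilde X)$ are indistinguishable. After reversal this reads
\[
u(X)_{t-}=\bar u(X_{t-})\quad\text{for all }t>0,\quad\Pro_m\text{-a.e.}
\]
Consequently $N:=\{\bar u\neq u\}$ is visited at a time $t>0$ only if $X$ or
$u(X)$ jumps at $t$. So \eqref{nojump} applies to $N$, and $\Pro_m$-a.e.
\begin{equation}\label{jumpfct}
\Delta^u_t=(\bar u-u)(X_t)\quad\text{for all }t>0 .
\end{equation}
The starting points from which \eqref{nojump} or \eqref{jumpfct} fails with
positive probability form an $m$-null set. By (II), for every $x$ there are
$s_k\downarrow0$ such that $X_{s_k}$ avoids this set $\Pro_x$-a.s. By the
Markov property, both statements therefore hold under every $\Pro_x$. Theorem
\ref{thm:open} now gives (i).

Assume (H). For $q>0$, the set $\{|\bar u-u|>q\}$ is thin by \eqref{jumpfct}
and (F2), hence polar. So $\Delta^u=0$ a.s., and $u$ is regular by quasi-left
continuity.

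Conversely, suppose that a thin set $B$ is not polar. Replacing $B$ by
$B\cap\{p_B^\circ\leq q\}$ with a suitable $q<1$, we may assume that
$p_B^\circ\leq q$ on $B$. Being thin, $B$ is finely closed. Its $n$th
successive hitting time $H^n$ satisfies
$\E_x(\e^{-\beta H^n})\leq q^{n-1}$, so $B$ is visited at only countably many
times. Hence, under each $\Pro_x$ and for almost all $s$, $X_s\notin B$ a.s.
The Markov property yields $y\notin B$ with $p_B(y)>0$. By (F3) there are a
compact $K\subset B$ with $p_K(y)>0$ and open sets $O_n\supset K$ with
$\tau_n:=D_{O_n}\uparrow D_K$ $\Pro_y$-a.s. By \eqref{nojump} for $K$, we have
$\tau_n<D_K$ on $\{D_K<\infty\}$. Therefore
\[
P_{\tau_n}p^\circ_K(y)=p_K(y)>q\,p_K(y)\geq P_{D_K}p^\circ_K(y),
\]
and $p^\circ_K$ is not regular.
\end{proof}

\section{Examples}\label{ex}

We first return to the one-sided setting of \cite{CST}. The remaining examples
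show that the conclusions of Theorems \ref{thm:main}, \ref{thm:closed} and
\ref{thm:open} hold for three different classes of processes, already among
real L\'evy processes.

\subsection{One-sided problems}

Let $S\subset\R$. An \emph{upper half-line} is the trace on $S$ of
$(a,\infty)$ or $[a,\infty)$, where $-\infty\leq a\leq\infty$. The
monotonicity assumed in \cite{CST} has the following exact meaning.

\begin{proposition}
The reward $G$ is verified by a non-decreasing function if and only if
$V_\infty=0$ and, for every $\lambda\geq0$, the entry time into some upper
half-line $I_\lambda$ is optimal for the reward $G-\lambda$ from all starting
points.
\end{proposition}

\begin{proof}
Necessity follows from Theorem \ref{thm:ver} with $I_\lambda=\{f>\lambda\}$.
Conversely, under the stated condition $\hat f$ verifies $G$ by the same
theorem. The function $f(x):=\sup\{\lambda>0:x\in I_\lambda\}$ is
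non-decreasing, and $f\leq\hat f$ because $w_\lambda=0$ on $I_\lambda$. As in
\eqref{slope},
$V_\lambda-V_{\lambda+h}\leq h\,p_{I_\lambda}\leq h\,p_{\{f\geq\lambda\}}$.
Hence $V\leq Uf\leq U\hat f=V$. Since $\{f>0\}\subset\{\hat f>0\}$, the
function $f$ satisfies \eqref{verify}.
\end{proof}

\subsection{Uniform motion}

Let $X_t=X_0+t$ on $\R$ and $G(x)=\e^{\beta x}1_{\{x<0\}}$. This reward is
bounded, lower semicontinuous and $\beta$-excessive, so $V=G$. Suppose that
$V=Uf$. Then $f\leq V=0$ on $[0,\infty)$. For $0<t<-x$ we have
$P_tV(x)=V(x)$, so $f(x)=0$ by Lemma \ref{lem:U}(iii). Thus $f=0$, which is
absurd. So the factor in \eqref{approx} cannot be replaced by $1$, whatever
function is used. On the other hand, $V=U^\circ1_{\{0\}}$.

Here $V_\lambda=(1-\lambda)^+V$ and
$w_\lambda=\max\{\lambda(1-V),\,\lambda-V\}$, so that
\[
f_\delta=\min\Big\{\frac{\delta^3V^2}{1-V},\ V+\delta^3V^2\Big\}.
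\]
We get $\hat f=0$, while $\sup_{0\leq t\leq T}f_\delta(X_t)$ tends to
$1_{\{X_0<0\leq X_T\}}$. The limit and the supremum in \eqref{limit} therefore
cannot be interchanged.

\subsection{L\'evy processes with resolvent densities}

A L\'evy process on $\R^d$ with absolutely continuous resolvent is in
classical duality. Here $m$ is Lebesgue measure and $\widetilde X$ has the
increments of $-X$. Hence $V=U^\circ f$ for every lower semicontinuous reward
with $V_\infty=0$.

If $X$ is in addition symmetric, then (H) holds; see \cite{HS} for this and
many other sufficient conditions. Whenever (H) holds, \eqref{formula} is valid
for every Borel reward with $V_\infty=0$. In contrast, a real compound Poisson
process with non-zero drift has an absolutely continuous resolvent, and
$\{0\}$ is thin but not polar. For each such process, \eqref{formula} fails
for some bounded lower semicontinuous reward. The same conclusion applies to
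the driftless subordinator with smooth transition densities for which the
recent preprint \cite{Sun} disproves (H).

\subsection{A subordinator without resolvent densities}

Finally we show that condition (II) cannot be dropped from Theorem
\ref{thm:dual}(i). We use a L\'evy process whose law is singular before time
$1$ and absolutely continuous from then on. The existence of such processes is
due to Tucker and Rubin, see \cite[Section 27]{Sato}.

\begin{proposition}
There are a driftless subordinator and a bounded lower semicontinuous reward
whose value function is neither of the form $Uf$ nor of the form $U^\circ f$.
\end{proposition}

\begin{proof}
Put $a_n:=2^{-n^2}$ and $c_n:=\log(n+2)+2\log\log(n+2)$. Then
$\sum_n\e^{-tc_n}<\infty$ exactly when $t\geq1$. Let $Y^n$, $n\geq1$, be
independent compound Poisson processes with rates $c_n$ and jumps uniformly
distributed on $\{a_n,2a_n,\dots,a_{n-1}\}$. Since
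$\sum_nc_na_{n-1}<\infty$, the process $X:=X_0+\sum_nY^n$ is a driftless
subordinator.

Let $t\geq1$. By the Borel--Cantelli lemma, there is a.s.\ an index $k$ such
that every $Y^n$ with $n>k$ has jumped by time $t$. Given all jump times, the
sum of the first jumps of these processes is uniformly distributed on an
interval of length $a_k$, and it is independent of the other jumps. So $X_t$
has an absolutely continuous law.

Let $t<1$. Then a.s.\ $Y^n_t=0$ for infinitely many $n$. Since
$\E(\sum_{k>n}Y^k_1)=O(c_na_n)$, Markov's inequality and the Borel--Cantelli
lemma show that a.s.\ $\sum_{k>n}Y_1^k\leq2^{-n}a_{n-1}$ for all large $n$.
Also $\sum_{k<n}Y^k_t\in a_{n-1}\mathbb Z$. Hence $\Pro_0(X_t\in N)=1$ for the
Lebesgue null set
\[
N:=\limsup_n\big(a_{n-1}\mathbb Z+[0,2^{-n}a_{n-1}]\big).
\]

Put $\ell:=\inf\{t\geq0:\int_t^\infty1_N(X_s)\,ds=0\}$ and
$u(x):=\E_x(\e^{-\beta\ell};\,\ell>0)<1$. Since
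$P_tu(x)=\E_x(\e^{-\beta\ell};\,\ell>t)$, the function $u$ is
$\beta$-excessive. By Fubini's theorem, $u=0$ Lebesgue-a.e. Under $\Pro_0$ we
have $\ell=1$, and so $u(X_t)=\e^{-\beta(1-t)}1_{\{t<1\}}$. The sets
$A_n:=\{u\geq1-2^{-n}\}$ satisfy the assumptions of Lemma \ref{lem:lsc}, with
$\eta=1$ $\Pro_0$-a.s.\ and $v\leq p_{A_1}\leq2u$.

Since $X_1$ has a density, there is $r>0$ such that
$|\Pro_y(X_1\in B)-\Pro_0(X_1\in B)|\leq1/2$ for all $|y|\leq r$ and all $B$.
Take $G$ from Lemma \ref{lem:lsc} with $x=0$, with $\nu$ the uniform law on
$[-r,r]$, and with $\eps<\e^{-\beta}/4$. Then $\int V\,d\nu\leq\eps$. If
$V=U^\circ f$, then $\Pro_0(Uf(X_1)=1)\geq3/4$, and for $|y|\leq r$
\[
V(y)\geq P_1Uf(y)\geq\e^{-\beta}\,\Pro_y\big(Uf(X_1)=1\big)\geq\e^{-\beta}/4 .
\]
This is a contradiction. Since $V$ is $\beta$-excessive, $V=Uf$ would imply
$V=U^\circ f$, so that form is excluded as well.
\end{proof}

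\end{document}
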